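\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[section]
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Edge-disjoint Hamilton cycles and Kundu's $k$-factor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi=(d_1,\ldots,d_n)$ be a non-increasing degree sequence, and write $\mathcal{D}_k(\pi)=(d_1-k,\ldots,d_n-k)$. If some realization of $\pi$ has $h$ edge-disjoint Hamilton cycles, then $\mathcal{D}_{2h}(\pi)$ is graphic and
\[\sum_{i=1}^{s}d_i-\sum_{i=n-s+1}^{n}d_i\le s(n-1-s)-h\qquad\text{for }1\le s<n/2.\]
Theorems of Rao and Rao and of Kundu from the early 1970s give the converse for $h=1$. We prove the converse for every $h$ and $n$ provided that $\mathcal{D}_{2h+C}(\pi)$ is graphic, where $C$ is an absolute constant. For every degree sequence, this determines the largest number of edge-disjoint Hamilton cycles in a realization up to an additive constant. The main tool is an exact theorem that turns irregular and possibly disconnected subgraphs into Hamilton cycles by generalized edge-exchanges.
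\end{abstract}

\section{Introduction}

Graphs are simple unless we say otherwise. A sequence is \emph{graphic} when some graph, called a \emph{realization}, has it as its degree sequence. Throughout, $\pi=(d_1,\ldots,d_n)$ is a non-increasing graphic sequence with $n\ge3$, and $\mathcal{D}_k(\pi)=(d_1-k,\ldots,d_n-k)$. A \emph{$k$-factor} is a $k$-regular spanning subgraph.

\begin{theorem}[Kundu \cite{Kundu}]\label{thm:kundu}
The sequence $\pi$ has a realization containing a $k$-factor exactly when $\mathcal{D}_k(\pi)$ is graphic.
\end{theorem}

Two strengthenings of this theorem have been studied since the 1970s. The first asks for the factor to split. Brualdi \cite{Brualdi} and Busch et al.\ \cite{Busch} conjectured that for even $n$ it can be a union of $k$ edge-disjoint $1$-factors, and Shook \cite{Shook} obtained about $k/3$ of them inside the factor. The second asks for the factor to be connected, and here there is a new obstruction. For $1\le s<n/2$, let
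\[\sigma_s(\pi)=s(n-1-s)-\sum_{i=1}^{s}d_i+\sum_{i=n-s+1}^{n}d_i,\qquad \sigma(\pi)=\min_{1\le s<n/2}\sigma_s(\pi).\]

\begin{theorem}[Rao and Rao \cite{RaoRao}, with Theorem~\ref{thm:kundu}]\label{thm:rao}
The sequence $\pi$ has a Hamiltonian realization exactly when $\mathcal{D}_2(\pi)$ is graphic and $\sigma(\pi)\ge1$.
\end{theorem}

Asking for both strengthenings at once leads to the following question.

\begin{question}\label{que}
What is the largest number $\ham(\pi)$ of edge-disjoint Hamilton cycles in a realization of $\pi$?
\end{question}

Let $\kappa(\pi)$ be the largest $h$ for which $\mathcal{D}_{2h}(\pi)$ is graphic. It is easy to see that $\ham(\pi)$ is at most $\kappa(\pi)$ and at most $\sigma(\pi)$. Our main result says that, up to a constant, nothing else limits it.

\begin{theorem}\label{thm:main}
There is an even constant $C$ with the following property. If $h\ge1$ and $\mathcal{D}_{2h+C}(\pi)$ is graphic, then $\pi$ has a realization with $h$ edge-disjoint Hamilton cycles if and only if $\sigma(\pi)\ge h$.
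\end{theorem}

\begin{corollary}\label{cor:formula}
Every graphic sequence $\pi$ satisfies
\[\min\{\kappa(\pi)-C/2,\ \sigma(\pi)\}\ \le\ \ham(\pi)\ \le\ \min\{\kappa(\pi),\ \sigma(\pi)\}.\]
\end{corollary}

There is no assumption here on the density of $\pi$ or on how $h$ compares with $n$. The answer is exact whenever $\sigma(\pi)\le\kappa(\pi)-C/2$.

The proof rests on an exact reformulation of Question~\ref{que}. We take $V=\{1,\ldots,n\}$ as the vertex set. A graph $G$ \emph{dominates} $\pi$ if $\sum_{v\le p}\deg_G(v)\ge\sum_{v\le p}d_v$ for all $p$, with equality for $p=n$. For a graph $F$ on $V$ and $0\le p\le n$, let
\[\Phi_F(p)=2p-\sum_{v\le p}\deg_F(v).\]
Form a multigraph $F^+$ from $F$ by adding an edge between $p$ and $p+1$, called a \emph{link}, for each $p<n$ with $\Phi_F(p)>0$. We call $F$ \emph{liftable} if it has $n$ edges, $\Phi_F\ge0$ everywhere, and $F^+$ is connected.

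\begin{theorem}\label{thm:lift}
We have $\ham(\pi)\ge h$ if and only if some graph that dominates $\pi$ has $h$ edge-disjoint liftable spanning subgraphs.
\end{theorem}

Our constant $C$ is very large, and we have not been able to remove it. We expect that it is not needed.

\begin{conjecture}\label{conj}
Every graphic sequence $\pi$ satisfies $\ham(\pi)=\min\{\kappa(\pi),\sigma(\pi)\}$.
\end{conjecture}

Section~\ref{sec:discussion} reviews earlier work and derives the corollaries. Section~\ref{sec:notation} contains notation and a rounding lemma, and Section~\ref{sec:exchanges} develops the edge-exchanges. Theorem~\ref{thm:lift} is proved in Section~\ref{sec:lift} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Discussion}\label{sec:discussion}

\subsection{Past Work and Strategies}

Work on splitting Kundu's factor has concentrated on $1$-factors. If $n$ is even and $\mathcal{D}_k(\pi)$ is graphic, then Seacrest \cite{Seacrest} found a realization with about $k/2$ edge-disjoint $1$-factors, not necessarily inside a $k$-factor, and Shook \cite{Shook} raised this to $(2k+1)/3$. For Hamilton cycles, we know of no earlier analogue of Theorem~\ref{thm:rao} with $h\ge2$.

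Much more is known about a single dense graph. Csaba et al.\ \cite{Csaba} proved that a large $D$-regular graph with $D\ge\lfloor n/2\rfloor$ has $\lfloor D/2\rfloor$ edge-disjoint Hamilton cycles. K\"uhn, Lapinskas and Osthus \cite{KLO} conjectured that a graph with minimum degree at least $n/2$ and a $2h$-factor has $h$ of them, and an approximate version appears in \cite{FKS}. These results need degrees linear in $n$. The factor supplied by Theorem~\ref{thm:kundu} can be sparse, and it can be forced to have many small cuts.

We borrow several ideas. Exchanging many colors at two vertices is the multi-switch of Seacrest \cite{Seacrest}, developed further by Shook \cite{Shook}. Keeping color classes connected while edges are redistributed between two vertices goes back to the amalgamation method of Hilton \cite{Hilton} and Nash-Williams \cite{NW}. Our rounding lemma is the one behind that method and Baranyai's theorem \cite{Baranyai}. Amalgamation treats interchangeable vertices, however, while vertices of different degrees are not interchangeable. Theorem~\ref{thm:lift} is what replaces this symmetry.

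\subsection{Our Contributions}

We first deduce Corollary~\ref{cor:formula}, using Petersen's theorem \cite{Petersen} that a regular graph of even degree is a union of edge-disjoint $2$-factors.

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Deleting $h$ edge-disjoint Hamilton cycles from a realization shows $h\le\kappa(\pi)$, and Lemma~\ref{lem:necessary} below gives $h\le\sigma(\pi)$. If $1\le h\le\kappa(\pi)-C/2$, then the theorems of Kundu and Petersen show that $\mathcal{D}_{2h+C}(\pi)$ is graphic. So Theorem~\ref{thm:main} gives the lower bound.
\end{proof}

Both parameters are needed. Take a clique of order $r+1$ and an independent set of order $r$, and join all their vertices to a clique of order $r$. The result has the $r$-factor $K_{r+1}\cup K_{r,r}$, but $\sigma_r=0$. Under Dirac's condition the second parameter disappears, and we obtain a degree sequence form of the conjecture in \cite{KLO}, up to a constant.

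\begin{corollary}
If $d_n\ge n/2$, then $\kappa(\pi)-C/2\le\ham(\pi)\le\kappa(\pi)$.
\end{corollary}
\begin{proof}
Write $\kappa=\kappa(\pi)$ and $r=n-2s$. We show that $\sigma_s\ge\kappa$. If $r>2\kappa$, then $d_1\le n-1$ gives $\sigma_s\ge s(d_n-s)\ge r/2$. If $r\le2\kappa$, then at least $r(2\kappa+1-r)\ge2\kappa$ edges of a $2\kappa$-factor leave the middle $r$ vertices. Equations \eqref{eq:w} and \eqref{eq:sigma} below then give $\sigma_s\ge\kappa$.
\end{proof}

Corollary~\ref{cor:formula} has three more immediate consequences. First, $\ham(\pi)$ can be approximated within $C/2$ in polynomial time. Second, a threshold graph is determined by its degrees, so the bounds hold for the graph itself. For one cycle, threshold graphs were treated by Harary and Peled \cite{HP}. Third, if $n$ and $k$ are even, $\mathcal{D}_k(\pi)$ is graphic and $\sigma(\pi)\ge k/2$, then some realization has $k-C$ edge-disjoint $1$-factors that pair up into Hamilton cycles.

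\section{Notation and a Rounding Lemma}\label{sec:notation}

In a realization of $\pi$, vertex $v$ has degree $d_v$. Let $S_s=\{1,\ldots,s\}$ and $T_s=\{n-s+1,\ldots,n\}$. For $0\le s\le n/2$, let $U_s=V\setminus(S_s\cup T_s)$, and let $\chi_s$ equal $1$ on $S_s$, $0$ on $U_s$ and $-1$ on $T_s$. We write $e_F(A)$ for the number of edges of $F$ inside $A$, and $e_F(A,B)$ for the number between disjoint sets $A$ and $B$. For a $k$-regular graph $F$ on $V$, define
\begin{equation}\label{eq:w}
w_F(s)=ks-e_F(S_s,T_s)=2e_F(S_s)+e_F(S_s,U_s)=2e_F(T_s)+e_F(T_s,U_s).
\end{equation}
Thus $w_F(s)$ is the sum of the positive values of $\chi_s(u)+\chi_s(v)$ over the edges $uv$, and also the absolute value of the sum of the negative ones. Counting degrees in a realization $G$ with complement $\overline G$ gives
\begin{equation}\label{eq:sigma}
\sigma_s(\pi)=2e_{\overline G}(S_s)+e_{\overline G}(S_s,U_s)+2e_G(T_s)+e_G(T_s,U_s).
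\end{equation}

\begin{lemma}\label{lem:necessary}
$\ham(\pi)\le\sigma(\pi)$.
\end{lemma}
\begin{proof}
If $1\le s<n/2$, then a Hamilton cycle $F$ has an edge leaving $U_s$, so $w_F(s)\ge1$. Now use \eqref{eq:sigma}.
\end{proof}

A family of sets is \emph{laminar} if any two members are disjoint or nested. For weights $\omega$ on a set, $\omega(A)$ is the total weight of $A$.

\begin{lemma}\label{lem:round}
Let $\omega:E\to[0,1]$, let $h\ge1$, and let $\mathcal{L}$ be the union of two laminar families of subsets of $E$. There are disjoint $E_1,\ldots,E_h\subseteq E$ such that $\lfloor\omega(A)/h\rfloor\le|E_c\cap A|\le\lceil\omega(A)/h\rceil$ for all $c$ and all $A\in\mathcal{L}$.
\end{lemma}
\begin{proof}
The incidence matrix of $\mathcal{L}$ is totally unimodular \cite[Chapter 41]{Schrijver}. So any $y:E\to[0,1]$ can be rounded to a subset of its support that meets each $A\in\mathcal{L}$ in $\lfloor y(A)\rfloor$ or $\lceil y(A)\rceil$ elements. Round $\omega$ to a set $E'$, and then round the constant $1/h$ on $E'$ to a set $E_h$. If $a,b$ are integers with $ah\le|E'\cap A|\le bh$, then $a\le|E_h\cap A|\le b$ and $a(h-1)\le|(E'\setminus E_h)\cap A|\le b(h-1)$. Continue with $E'\setminus E_h$ and $h-1$.
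\end{proof}

\section{Edge-Exchanges that Preserve Paths}\label{sec:exchanges}

Given edge-disjoint subgraphs $F_1,\ldots,F_h$ of $G$, give the edges of $F_c$ color $c$. Color the other edges of $G$ red and the edges of $\overline G$ blue.

For distinct vertices $u$ and $v$, let $D(u,v)$ be the following directed multigraph. Its nodes are the colors, and each $z\ne u,v$ gives an arc from the color of $uz$ to the color of $vz$. The \emph{excess} of a node is its out-degree minus its in-degree. For a color, this is its degree at $u$ minus its degree at $v$. As in any digraph, the arcs can be partitioned into directed cycles and directed paths from nodes of positive excess to nodes of negative excess.

To \emph{exchange} along a directed path or cycle is to swap the colors of $uz$ and $vz$ for each of its arcs. Along a cycle, no degree changes. Along a path from $c'$ to $c$, the vertex $u$ trades an edge of color $c'$ for one of color $c$, the vertex $v$ does the opposite, and no other degree changes. In both cases, \emph{each color class is unchanged once $u$ and $v$ are identified}.

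Suppose that $uz\cdots z'v$ is a path whose first and last edges have the same color. We \emph{protect} it by creating a new node, which becomes the tail of the arc of $z$ and the head of the arc of $z'$. The new node has excess zero, and the other excesses stay the same. An exchange that does not begin or end at the new node uses both arcs or neither. Hence the path survives, or is replaced by $uz'\cdots zv$. The one-edge path $uv$ is never affected and needs no protection.

\begin{lemma}\label{lem:dominate}
If a graph that dominates $\pi$ has $h$ edge-disjoint Hamilton cycles, then $\ham(\pi)\ge h$.
\end{lemma}
\begin{proof}
Choose such a graph $G$ with $\sum_p\sum_{v\le p}\deg_G(v)$ minimum, and suppose that it does not realize $\pi$. Let $v$ be the first vertex with $\deg_G(v)<d_v$. Some $u<v$ has $\deg_G(u)>d_u$, so the domination inequalities are strict for $u\le p<v$, and $\deg_G(u)>\deg_G(v)$. Protect a $u$--$v$ path in each cycle. In $D(u,v)$ only red has positive excess and only blue has negative excess. Exchanging along a path from red to blue keeps each cycle connected and $2$-regular, and it moves one unit of degree from $u$ to $v$. This contradicts the choice of $G$.
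\end{proof}

The case $h=H=1$ of the next lemma is close to Theorem~\ref{thm:rao}.

\begin{lemma}\label{lem:start}
If $1\le h\le H$, $\mathcal{D}_{2H}(\pi)$ is graphic and $\sigma(\pi)\ge h$, then some realization of $\pi$ has a $2H$-factor $F$ with $w_F(s)\ge h$ for $1\le s<n/2$.
\end{lemma}
\begin{proof}
By the theorems of Kundu and Petersen, some realization has edge-disjoint $2$-factors $F_1,\ldots,F_H$. Choose the realization and the factors so that the total number of cycles is minimum, and let $F$ be the union of the factors.

Let $u<v$, and protect a $u$--$v$ path in every $F_c$ that has one. An exchange along a directed cycle of $D(u,v)$ then splits no cycle of any $F_c$. If it passes through a color in which $u$ and $v$ lie on different cycles, then it merges those cycles. By minimality, no directed cycle passes through such a color. Only red can have positive excess, and only blue can have negative excess. So every arc that enters red or leaves blue lies on a directed cycle.

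Suppose that $w_F(s)<h$. Then $w_{F_c}(s)=0$ for some $c$. That is, the edges of $F_c$ that meet $S_s\cup T_s$ all join $S_s$ to $T_s$. Since $\sigma_s>w_F(s)$, equation \eqref{eq:sigma} gives a red edge $ya$ with $y\in T_s$ and $a\notin S_s$, or a blue edge $xa$ with $x\in S_s$ and $a\notin T_s$.

In the red case we may assume that $a\in U_s$. Indeed, if $a\in T_s$, take $u\in U_s$ and exchange along a directed cycle of $D(u,a)$ through the arc of $y$. This makes $uy$ red and changes neither $F_c$ nor the number of cycles. Now let $x\in S_s$ be a neighbor of $y$ in $F_c$. In $D(x,a)$ the arc of $y$ goes from $c$ to red, so it lies on a directed cycle through $c$. But $x$ and $a$ are on different cycles of $F_c$, a contradiction.

The blue case is symmetric. We may assume that $a\in U_s$, and for a neighbor $y\in T_s$ of $x$ in $F_c$, the arc of $x$ in $D(a,y)$ goes from blue to $c$.
\end{proof}

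\section{Proof of Theorem~\ref{thm:lift}}\label{sec:lift}

\begin{proof}
A Hamilton cycle is liftable, which proves one direction. For the other, choose $G$ dominating $\pi$ and edge-disjoint liftable $F_1,\ldots,F_h\subseteq G$ so that $\sum_c\sum_v\deg_{F_c}(v)^2$ is minimum. Write $\Phi_c=\Phi_{F_c}$. If every $\Phi_c$ vanishes, then every $F_c$ is a Hamilton cycle and Lemma~\ref{lem:dominate} finishes the proof.

Suppose that $\Phi_c$ does not vanish. Let $u$ be the first point where it attains its maximum, and let $v=u+1$. For every color $e\in\{1,\ldots,h\}$,
\[\deg_{F_e}(u)=2+\Phi_e(u-1)-\Phi_e(u),\qquad \deg_{F_e}(v)=2+\Phi_e(u)-\Phi_e(v).\]
So $c$ has negative excess in $D(u,v)$. We protect paths as follows.
\begin{itemize}
\item If $e\ne c$ and $\Phi_e$ vanishes at $u-1$, $u$ and $v$, then $F_e^+$ has no link at $u$ or $v$. Protect a $u$--$v$ path in $F_e^+$.
\item If $\Phi_c(u)=1$, then $\Phi_c$ takes only the values $0$ and $1$, so all degrees in $F_c^+$ are even. Hence $F_c^+$ has a $u$--$v$ path $P$ that avoids the link $uv$. Its first edge is not a link, since $\Phi_c(u-1)=0$. If its last edge is not a link either, protect $P$.
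\end{itemize}
Exchange along a shortest directed path from a node of positive excess to $c$. This lowers $\Phi_c(u)$ by one. If the path starts at a color $e\in\{1,\ldots,h\}$, it raises $\Phi_e(u)$ by one, and no other value of any $\Phi_e$ changes. If it starts at blue, then one unit of degree of $G$ moves from $v$ to $u$, and otherwise the degrees of $G$ are unchanged. So $G$ still dominates $\pi$.

To see that each $F_e^+$ is still connected, it suffices to find a $u$--$v$ path in it. This is clear if it has the link $uv$ or a protected path. Any other color $e\ne c$ had $\Phi_e(u)=0$ and positive excess. It is not the start of the directed path, since it gained no link. As the path is shortest, it avoids $e$, and $F_e$ is unchanged. Finally, suppose that $P$ ends with a link. The directed path uses no arc leaving $c$, so the first edge of $P$ is unchanged and $P$ survives.

Whenever a degree in some $F_e$ changed, one unit moved from a larger degree to a smaller one. So no $\sum_v\deg_{F_e}(v)^2$ increased. Repeat this step with the same $c$ until $\Phi_c$ vanishes. Then $F_c$ has become $2$-regular, so its sum of squares has strictly decreased. This contradicts our choice.
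\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Necessity is Lemma~\ref{lem:necessary}, so assume that $\sigma(\pi)\ge h$. Fix $\eps=10^{-3}$ and $\alpha=21\eps^{-2}$, and let $C$ be a sufficiently large even constant. Put
\[K=2h+C,\qquad H=K/2,\qquad\lambda=h/H,\qquad L=\lceil\eps K\rceil,\qquad g=\lfloor K/20\rfloor.\]
Note that $n>K\ge C$. The constants implied by $O(\cdot)$ do not depend on $C$.

We will choose a $K$-factor that looks like a chain of well connected pieces. We then give its edges weights averaging $\lambda$, move weight toward the larger vertices, and round to $h$ subgraphs. Moving weight creates links inside each piece, and separate arguments join consecutive pieces. Theorem~\ref{thm:lift} then applies.

\subsection{The factor}

By Lemma~\ref{lem:start}, we may choose a graph $G$ and a $K$-factor $F$ of $G$ such that
\begin{enumerate}[label=(C\arabic*)]
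\item $G$ dominates $\pi$, and $w_F(s)\ge h$ for $1\le s<n/2$, and
\item subject to (C1), the sum $\sum_{uv\in E(F)}u\cdot v$ is minimum.
\end{enumerate}
From now on, edges and neighbors are those of $F$, and $w=w_F$. A \emph{barrier} is an $s$ with $1\le s<n/2$ and $w(s)\le h+1$. It \emph{separates} $u$ and $v$ if $\chi_s(u)\ne\chi_s(v)$.

\begin{claim}\label{cl:cross}
Let $ua$ and $vb$ be disjoint edges with $u<v$ and $a<b$, and suppose that $ub$ and $va$ are not edges. Then some barrier $s$ separates $u$ and $v$ and satisfies $\chi_s(u)+\chi_s(a)>0>\chi_s(v)+\chi_s(b)$.
\end{claim}
\begin{proof}
Replace $ua,vb$ by $ub,va$ in $F$. This lowers the sum in (C2) by $(v-u)(b-a)$. If neither new edge is in $G$, make the same replacement in $G$. If exactly one is missing from $G$, add it and delete $vb$, which moves one unit of degree to a smaller vertex. If both are present, leave $G$ alone. In each case $G$ still dominates $\pi$, so some $w(s)$ must fall below $h$. Since $\chi_s$ is non-increasing, the values of $\chi_s$ summed over the two new edges lie between those of the two old edges, and they have the same total. So $w(s)$ can fall only under the stated conditions, and it falls by at most two.
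\end{proof}

Suppose that no barrier separates $u<v$. Apart from $u$ and $v$ themselves, each has the same number of neighbors not shared by the other. By Claim~\ref{cl:cross}, those of $v$ are all smaller than those of $u$. This gives the following.
\begin{enumerate}[label=(M)]
\item If no barrier separates $u<v$, then $v$ has at least as many neighbors as $u$ in every $S_p$, and at most as many in every $T_p$.
\end{enumerate}
Claim~\ref{cl:cross} and (M) are invariant under the reflection $v\mapsto n+1-v$. This is the symmetry used below.

\subsection{Hubs and homes}

The \emph{level} of $v$ is $\min\{v,n+1-v\}$. A vertex $v\le n/2$ is a \emph{top} vertex, and any other is a \emph{bottom} vertex. An integer $0\le s\le n/2$ is \emph{thin} if $w(s)\le\eps^2K^2$. Zero and all barriers are thin.

Let $a<b$ be thin and $r=b-a$. Summing the degrees over $S_b\setminus S_a$ gives $Kr\le r^2+w(a)+w(b)$. For $r=n-2a$, summing over $U_a$ gives $Kr\le r^2+2w(a)$. In both cases,
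\[r\le4\eps^2K\qquad\text{or}\qquad r\ge(1-4\eps^2)K.\]
So the thin integers fall into \emph{clusters} $I_0<I_1<\cdots$ of diameter at most $4\eps^2K$, at distance at least $(1-4\eps^2)K$ from each other. Let $a_i=\min I_i$ and $b_i=\max I_i$.

For consecutive clusters $I_{i-1}$ and $I_i$, the \emph{hub} $Z_i$ consists of the vertices with level in $(b_{i-1}+2L,\,a_i-2L]$. Its top and bottom parts are $X_i$ and $Y_i$. If the last cluster $I_j$ satisfies $n-2b_j\ge(1-4\eps^2)K$, we add a \emph{central} hub $Z_{j+1}=X_{j+1}=Y_{j+1}$, consisting of all vertices with level above $b_j+2L$. Let $Z_1,\ldots,Z_m$ be the hubs. Then $m\ge1$, and $X_i$ and $Y_i$ are intervals of size at least $0.99K$.

A \emph{hub edge} has one end in some $X_i$ and the other in $Y_i$. For thin $s$, the values of $\chi_s$ at its ends sum to zero, so a hub edge is never one of the two edges in Claim~\ref{cl:cross}. A vertex outside $Z_i$ is \emph{in front of} $Z_i$ if its level is smaller than the levels in $Z_i$, and is \emph{behind} $Z_i$ otherwise. A vertex is \emph{bound} to $Z_i$ if it has at least $0.99K$ neighbors in $X_i$, or at least $0.99K$ in $Y_i$.

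\begin{claim}\label{cl:bound}
\begin{enumerate}[label=(\alph*)]
\item Every vertex with level in $(b_{i-1}+L,\,a_i-L]$ is bound to $Z_i$, where the upper limit is omitted for a central hub. Every vertex of $Z_i$ is incident with at least $0.99K$ hub edges.
\item Let $uv$ be an edge with $u$ in front of $Z_i$ and $v\notin Z_i$. If neither end is bound to $Z_i$, then $v$ is in front of $Z_i$, and exactly one of $u,v$ is a top vertex.
\end{enumerate}
\end{claim}
\begin{proof}
(a) By symmetry, consider a top vertex $v$. Put $a=b_{i-1}$ and $b=a_i$. By (M), each of $a+1,\ldots,a+L$ has at least as many neighbors in $T_a$ as $v$. So $v$ has at most $w(a)/L\le\eps K$ of them. Comparing with $b-L+1,\ldots,b$ shows that $v$ has at most $\eps K$ neighbors outside $T_b$. Hence all but $2\eps K+4L\le0.01K$ of its neighbors lie in $Y_i$. For a central hub, the first comparison and its reflection bound the numbers of neighbors in $T_a$ and $S_a$, for any vertex with level above $a+L$.

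(b) By symmetry, let $u$ be a top vertex. If the conclusion fails, then $v<\min Y_i$. Since $v$ is not bound, it misses some $x\in X_i$. For each neighbor $y\in Y_i$ of $x$, Claim~\ref{cl:cross} applied to $uv$ and $xy$ shows that $uy$ is an edge. So $u$ is bound, a contradiction.
\end{proof}

\begin{claim}\label{cl:cut}
For $1\le i<m$ there are $s_i,t_i\in[a_i-2L,\,b_i+2L]$ such that $S^i=S_{s_i}$ and $T^i=T_{t_i}$ have the following properties. Each vertex of $S^i$ has at least $H$ neighbors in $T^i$, and each other vertex has at most $H$. The same holds with $S^i$ and $T^i$ interchanged. At most $2\eps^2K^2$ edges leave $S^i\cup T^i$.
\end{claim}
\begin{proof}
If $I_i$ contains a barrier, take it as both $s_i$ and $t_i$. This works because $h+1\le H$.

Otherwise choose $s,t$ in the stated range to minimize $K(s+t)-2e_F(S_s,T_t)$. This quantity bounds the number of edges leaving $S_s\cup T_t$, and it is at most $2w(a_i)$. The vertex $s$ has at least $H$ neighbors in $T_t$, and $s+1$ has at most $H$. This follows from minimality, or from Claim~\ref{cl:bound}(a) when $s$ is at an end of the range.

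By (M), the first bound passes to any $v<s$ that no barrier separates from $s$. If a barrier $r$ does separate them, then $v\in S_r$ and $T_r\subseteq T_t$, so $v$ has at least $K-w(r)\ge H$ neighbors in $T_t$. Likewise, the second bound passes to $v>s+1$ unless a barrier $r$ separates $v$ from $s+1$. If $r$ is in a later cluster, then $v\notin S_r$ and $T_t\subseteq T_r$. If it is in an earlier cluster, then $v\in T_r$ and $T_t\cap S_r=\emptyset$. Either way $v$ has at most $w(r)\le H$ neighbors in $T_t$. The remaining statement is symmetric.
\end{proof}

Let $s_0=t_0=0$, $A_i=S_{s_i}\cup T_{t_i}$ for $0\le i<m$, and $A_m=V$. We call $V_i=A_i\setminus A_{i-1}$ the \emph{home} of its vertices. It contains $Z_i$. For a vertex of $V_i$, the words bound, front and behind refer to $Z_i$ unless we say otherwise.

\begin{claim}\label{cl:home}
\begin{enumerate}[label=(\alph*)]
\item Every vertex bound to $Z_i$ lies in $V_i$.
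\item We have $a_i-L\le s_i,t_i\le b_i+L$ for $1\le i<m$, and $|V_i\setminus Z_i|\le0.02K$ for all $i$.
\item Every edge lies in one home or joins consecutive homes. Every edge inside $A_{m-1}$ joins a top vertex to a bottom vertex.
\item Let $v\in V_i$ be unbound. Its neighbors outside $V_i$ lie in $T^{i-1}$ if $v$ is a front top vertex, in $S^{i-1}$ if $v$ is a front bottom vertex, and in $V_{i+1}$ if $v$ is behind.
\item Every vertex has at least $H$ neighbors in its home.
\end{enumerate}
\end{claim}
\begin{proof}
Let $v$ be bound to $Z_i$. It is not in $A_{i-1}$, whose vertices have at least $H$ neighbors in $A_{i-1}$. If $i<m$, it has more than $H$ neighbors in $S^i$ or in $T^i$, so it lies in $A_i$. This proves (a).

Part (b) follows from (a) and Claim~\ref{cl:bound}(a), since $|V_i\setminus Z_i|\le12L+20\eps^2K$. Parts (c) and (d) follow from (a) and Claim~\ref{cl:bound}(b), applied to $Z_m$ for the second statement of (c). Part (e) is clear for bound vertices, and follows from (d) and Claim~\ref{cl:cut} for the others.
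\end{proof}

\begin{claim}\label{cl:reach}
Let $(P,P')$ be $(X_i,Y_i)$ or $(Y_i,X_i)$, and let $x\in P$. If $vy$ is an edge with $v>x$, $y\notin Z_i$ and $y>\max P'$, then $x$ has a neighbor that is at least $y$.
\end{claim}
\begin{proof}
Suppose not. By Claim~\ref{cl:cross}, every neighbor of $x$ in $P'\setminus\{v\}$ is adjacent to $v$. So $v$ has more than $h+1$ neighbors in $P'$. At a barrier $s$, the function $\chi_s$ is constant on $P'$, and these edges cannot all contribute to $w(s)$. Hence $\chi_s(v)=\chi_s(x)$. Now (M) gives a contradiction.
\end{proof}

\subsection{An orientation}

Let $J=V_m\setminus Z_m$. A vertex of $J$ is \emph{lopsided} if it has more than $0.01K$ neighbors in $A_{m-1}$. A lopsided vertex is unbound and in front. By Claim~\ref{cl:cut} there are at most $200\eps^2K$ of them.

\begin{claim}\label{cl:J}
If $v\in J$ has a smaller neighbor in $J$, then it has at most $0.01K$ neighbors in $T^{m-1}$. If it has a larger neighbor in $J$, then it has at most $0.01K$ neighbors in $S^{m-1}$.
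\end{claim}
\begin{proof}
By symmetry we prove the first statement. If it fails, then $v$ is an unbound front top vertex by Claim~\ref{cl:home}(d). Its smaller neighbor $v'\in J$ is bound by Claim~\ref{cl:bound}(b). No barrier $s$ separates them, since $v'$ would then have at least $H$ neighbors in $T_s$. So (M) gives $v'$ more than $0.01K$ neighbors in $T^{m-1}$, a contradiction.
\end{proof}

We orient $F$ by the following rules. Edges at a vertex are always listed in increasing order of their other ends.
\begin{enumerate}[label=(O\arabic*)]
\item Edges are directed away from top vertices of $A_{m-1}$ and toward bottom vertices of $A_{m-1}$. This is consistent by Claim~\ref{cl:home}(c).
\item Edges inside $J$ are directed from the larger end to the smaller.
\item At each vertex of $Z_m$, pair the first hub edge with the second, the third with the fourth, and so on. The pairs join the hub edges into trails, and we orient each trail consistently. Other edges inside $Z_m$ are oriented arbitrarily.
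\item At each $v\in J$, direct the edges to $Z_m$ alternately in and out. Then reverse as few of them as possible to make the out-degree $H$. This can be done because, by Claims~\ref{cl:cut} and~\ref{cl:J}, rules (O1) and (O2) give $v$ at most $H$ arcs in each direction. If $v$ is not lopsided, at most $0.02K$ edges are reversed.
\item If $Z_m$ is not central, choose two \emph{special} vertices in $X_m$. Reorient their hub edges so that each sends between $0.55K$ and $0.85K$ arcs to $Y_m$, and so that the sum of the out-degrees over $X_m$ is divisible by $H$.
\end{enumerate}

The \emph{stars} of a vertex are its set of out-arcs and its set of in-arcs. A vertex of $A_{m-1}$ has only one nonempty star. Both stars of a non-special vertex of $V_m$ have at least $0.48K$ arcs. Both stars of any vertex of $Z_m$ contain at least $0.14K$ hub edges.

The \emph{gap} $p$ lies between $p$ and $p+1$. It is \emph{inner} if both vertices are in one $X_i$ or in one $Y_i$. With $d^+$ and $d^-$ denoting out-degree and in-degree, put
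\[\tau(p)=\frac1H\sum_{v\le p}d^+(v),\qquad\eta(p)=\frac1H\sum_{v\le p}d^-(v).\]
Then $\tau(p)+\eta(p)=2p$. Every vertex outside $Z_m$ has out-degree $0$, $H$ or $K$, and there are $nH$ arcs. Together with (O5), this shows that \emph{$\tau(p)$ and $\eta(p)$ are integers whenever $p$ is not inner}.

The \emph{gates} are the vertices $u_i=s_i+1$ for $0\le i<m$ and $u_i'=\min T^i$ for $1\le i<m$. By Claim~\ref{cl:home}(b), $u_i$ is a front top vertex of $V_{i+1}$, and $u_i'$ is a bottom vertex of $V_i$ behind $Z_i$. Let $M_i$ be the set of arcs from $V_{i+1}$ to $T^i$, with $M_0=\emptyset$. If $i\ge1$ and $s_i=t_i$, then $|M_i|=w(s_i)\ge h$, and we let $\Gamma_i$ consist of $\min\{|M_i|,H\}$ arcs of $M_i$ with tails as small as possible. Otherwise let $\Gamma_i=\emptyset$.

\begin{claim}\label{cl:Gamma}
Suppose that $\Gamma_i\ne\emptyset$. Then $\Gamma_i$ contains all arcs of $M_i$ at $u_i$, and its tails are smaller than $\max X_{i+1}$. If $|\Gamma_i|<H$, then none of its heads is in front of $Z_i$.
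\end{claim}
\begin{proof}
By Claim~\ref{cl:cut}, at most $H$ arcs of $M_i$ leave $u_i$, which is the smallest possible tail. If some tail were at least $\max X_{i+1}$, then Claim~\ref{cl:reach} would give every other vertex of $X_{i+1}$ a neighbor in $T^i$. That would be more than $H$ arcs with smaller tails. If some head is in front of $Z_i$, then Claim~\ref{cl:reach} gives every vertex of $Y_i$ a neighbor outside $S^i$, so $|M_i|>H$.
\end{proof}

\subsection{The weights}

We begin with the weight $\omega=\lambda$ on every arc. Let $\omega^+(p)$ and $\omega^-(p)$ be the total weights of the arcs whose tail, respectively head, is at most $p$. Initially these equal $h\tau(p)$ and $h\eta(p)$.

A \emph{shift} with \emph{center} $z$ moves weight from an edge $zu$ to an edge $zv$ in the same star of $z$, where $u<v$. It preserves the weight of each star of $z$. It \emph{crosses} the gaps $u\le p<v$. At each of these it lowers one of $\omega^+(p),\omega^-(p)$ by the amount moved, and it changes no other value of $\omega^\pm$. We make three rounds of shifts.

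\begin{enumerate}[label=(W\arabic*)]
\item In every nonempty star and for every $j\le g$, shift $\lambda\alpha/K$ from the $j$th arc to the $j$th arc from the end. Omit the shift if either arc is incident with a gate or lies in some $\Gamma_i$.
\item If $0<|\Gamma_i|<H$, raise each arc of $\Gamma_i$ to weight $h/|\Gamma_i|$. Do this by shifts centered at its head, taking weight equally from all arcs that join the head to $X_i$.
\item Treat the gates in the order $u_0,\ldots,u_{m-1},u_1',\ldots,u_{m-1}'$. For $u\in\{u_i,u_i'\}$ and each edge $zu\notin M_i$ of positive weight, shift all of that weight in equal parts to $g$ arcs in the same star of $z$. These arcs must lie in no $M_j$, and their other ends must be hub vertices larger than $u$.
\end{enumerate}

\begin{claim}\label{cl:weights}
These shifts can be made, and the final weights lie in $[0,1]$. Each nonempty $\Gamma_i$ has weight exactly $h$. At each of $u_i$ and $u_i'$, the arcs of $M_i$ have total weight at most $h$ and the other arcs have weight zero.
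\end{claim}
\begin{proof}
After (W1), every weight is within $2\alpha\lambda/K$ of $\lambda$. In (W2), a head with $r$ arcs of $\Gamma_i$ needs at most $h-r\lambda=\lambda(H-r)$. By Claims~\ref{cl:home} and~\ref{cl:Gamma}, it has at least $0.97K-r$ neighbors in $X_i$. So each arc loses at most $0.52\lambda$. We also note that the arcs at any one vertex of $X_i$ lose at most $h/(0.47K)\le3h/K$ in total.

We next find the $g$ arcs required in (W3).
\begin{itemize}
\item If $z\in A_{m-1}$, use edges from $z$ to its own hub, of which there are at least $0.48K$. Their other ends are larger than $u$, because $z\notin T^i$.
\item If $z\in V_m$ and $u\notin V_m$, then $u=u_{m-2}$ and the star consists of in-arcs. All but $0.04K$ of them come from $X_{m-1}\cup Z_m$.
\item If $z,u\in V_m$, use edges from $z$ to $Z_m$. There are enough if $z\in Z_m$. If $z\in J$, then the star consists of out-arcs, and by Claim~\ref{cl:J} all but $0.03K$ of them go to $Z_m$.
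\end{itemize}

Round (W3) changes no arc of any $M_j$. The only arcs of the sets $M_j$ that join two gates have the form $u_ju_j'$. So a gate that has been treated is never again the center of a shift, and it receives no more weight. The assertions about $\Gamma_i$ and the gates now follow from Claim~\ref{cl:cut}.

Each vertex is adjacent to at most six gates. By induction along (W3), each edge that is emptied has weight at most $2\lambda$, and each arc gains at most $12\cdot2\lambda/g\le504\lambda/K$. So arcs outside the sets $\Gamma_i$ end with weight at most $\lambda(1+(2\alpha+504)/K)$. This is at most $\min\{2\lambda,1\}$, since $\lambda=1-C/K$ and $C$ is large. Arcs of $\Gamma_i$ have weight $h/|\Gamma_i|\le1$.
\end{proof}

\begin{claim}\label{cl:carry}
Every inner gap $p$ satisfies $\omega^+(p)+\omega^-(p)\le2hp-3h$.
\end{claim}
\begin{proof}
It suffices to show that at least $\eps^2K^2/14$ shifts of (W1) cross $p$, since $(\eps^2K^2/14)(\lambda\alpha/K)=3h$. The count is symmetric, so assume that $p\le n/2$. Then $p$ is not thin. Let $\ell(z)$ and $r(z)$ be the numbers of neighbors of $z$ in $S_p$ and outside $S_p$. Put $f(z)=\min\{\ell(z),r(z),g\}$, and call $z$ \emph{balanced} if $\ell(z),r(z)>0.4K$.

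Ignore the omissions in (W1) for the moment. A star with $\ell'$ and $r'$ arcs on the two sides of $p$ gives $\min\{\ell',r',g\}$ shifts that cross $p$. It follows that a non-special center $z$ gives at least $f(z)$ such shifts, unless it is both balanced and lopsided. This is clear for $z\in A_{m-1}$. If $z\in V_m$ is not balanced, then both stars have at least $0.08K$ arcs on the side holding most of its neighbors. If $z\in V_m$ is balanced and not lopsided, then (O3) and (O4) give both stars at least $g$ arcs on each side.

Let $I$ be the interval of vertices that no barrier separates from $n-p$. It contains $n-p+1$, and $\ell$ is non-decreasing on $I$ by (M). We have
\begin{equation}\label{eq:outside}
\sum_{z>\max I}r(z)\le h+1,\qquad\sum_{z<\min I}\ell(z)\le h+1.
\end{equation}
Indeed, the first sum is at most $w$ at the last barrier before $p$ (or at $0$, if there is none). The second is at most $w$ at the first barrier after $p$. If there is no later barrier, it is bounded in the same way as the first.

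Note that $f(z)\ge\ell(z)/13$ if $\ell(z)\le0.6K$, and likewise for $r(z)$. Also
\[\sum_{z\notin T_p}\ell(z)=\sum_{z\in T_p}r(z)=w(p).\]
By monotonicity, either $\ell\le H$ on $I\setminus T_p$ or $r\le H$ on $I\cap T_p$. So \eqref{eq:outside} gives
\[\sum_{z\in I}f(z)\ge\frac{w(p)-h-1}{13}\ge\frac{\eps^2K^2}{13}-O(K).\]

Suppose that some $z_0\in I$ is balanced and lopsided. It is unbound, so its level lies in $(a_{m-1}-L,\,b_{m-1}+L]$. As $n-p$ is a hub vertex, $|z_0-(n-p)|\ge L$. Now
\[\sum_{z\le z_0}\ell(z)-\sum_{z>z_0}r(z)=K\bigl(z_0-(n-p)\bigr),\]
so one of these two sums is at least $KL$. On $I$, all terms of both sums are at most $0.6K$. Hence $\sum_{z\in I}f(z)\ge\eps K^2/13-O(K)$. The lopsided vertices contribute at most $200\eps^2Kg\le10\eps^2K^2$ to this sum, and the rest is still at least $\eps^2K^2/13$.

Finally, by Claim~\ref{cl:home}(c), the vertices with neighbors on both sides of $p$ lie in three consecutive homes. Only $O(K)$ arcs that meet these homes are incident with a gate or lie in some $\Gamma_i$. So the omissions and the special vertices cost $O(K)$ shifts. Since $K\ge C$ is large, the claim follows.
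\end{proof}

Some vertices will not be joined to their hub by links. Call $v\in V_i$ \emph{loose} if $i<m$ and $v$ is either a top vertex behind $Z_i$ or a bottom vertex in front of $Z_i$. The \emph{anchor} of a loose vertex is its set of edges to $Z_i$ if it is bound, and its set of edges to $V_i$ if it is not. For each non-central hub $Z_i$ we also choose one vertex of $X_i$, a special one if $i=m$, and take its arcs into $Y_i$ as an anchor.

\begin{claim}\label{cl:anchor}
Every anchor has weight at least $h$.
\end{claim}
\begin{proof}
Loose vertices are not gates, and by Claim~\ref{cl:Gamma} they are not centers in (W2). The anchor of a bound loose vertex or of a hub vertex has at least $0.55K$ arcs and avoids the gates. Its weight is at least $0.55K\lambda(1-2\alpha/K)-3h/K\ge h$.

Let $v\in V_i$ be loose and unbound. Its anchor has at least $H$ arcs, so it starts with weight at least $h$. By Claim~\ref{cl:home}(d), the neighbors of $v$ outside $V_i$ are smaller than those inside. So every shift centered at $v$ moves weight into an arc of the anchor. A neighbor $z\in V_i$ of $v$ has at least $0.48K$ neighbors in $Z_i$, all smaller than $v$. So no shift of (W1) centered at $z$ takes weight from $zv$. Neither does a later shift centered at $z$, since $v$ is not a hub vertex or a gate.
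\end{proof}

\subsection{The liftable subgraphs}

Let $E_p^-$ be the set of arcs with head at most $p$. Let $E_p^+$ be the set of arcs with tail at most $p$, except that we remove $\Gamma_i$ when $s_i<p<\max X_{i+1}$. By Claim~\ref{cl:Gamma}, the sets $E_p^+$, the sets $\Gamma_i$ and the anchors at top vertices form a laminar family. The sets $E_p^-$ and the anchors at bottom vertices form another.

Apply Lemma~\ref{lem:round}, and let $F_1,\ldots,F_h$ be the resulting edge-disjoint spanning subgraphs of $F$. The total weight is $hn$, so each has $n$ edges. Each has exactly one arc in every nonempty $\Gamma_i$, and at least one in every anchor. Fix $c$, and write $\Phi=\Phi_{F_c}$. Let $\tau_c(p)$ and $\eta_c(p)$ count the arcs of $F_c$ whose tail, respectively head, is at most $p$. Then $\Phi(p)=2p-\tau_c(p)-\eta_c(p)$.

\begin{claim}\label{cl:links}
We have $\Phi(p)\ge1$ if $p$ is inner, if $u_i\le p<\min X_{i+1}$, or if $u_i'\le p<\min Y_i$. At every other gap, $\tau_c(p)\le\tau(p)$. At every gap that is not inner, $\eta_c(p)\le\eta(p)$.
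\end{claim}
\begin{proof}
Shifts never increase $\omega^\pm(p)$, and $\tau(p)$ and $\eta(p)$ are integers when $p$ is not inner. This gives the last two statements, because $E_p^+$ omits arcs only at gaps listed in the first.

If $p$ is inner, then Claim~\ref{cl:carry} gives $|E(F_c)\cap E_p^+|+|E(F_c)\cap E_p^-|<2p-1$. A removed set $\Gamma_i$ adds at most one arc. So $\Phi(p)\ge1$.

Until a gate is treated in (W3), each of its stars keeps at least its initial weight. Let $u_i\le p<\min X_{i+1}$. The shifts that treat $u_i$ all cross $p$. Therefore $\omega^-(p)\le h(\eta(p)-d^-(u_i)/H)$. Similarly, the arcs with tail at most $p$, other than the arcs of $M_i$ at $u_i$, have weight at most $h(\tau(p)-d^+(u_i)/H)$. These two bounds are multiples of $h$ with sum $h(2p-2)$. If $\Gamma_i\ne\emptyset$, then it contains the excepted arcs and adds at most one to $\tau_c(p)$. If $\Gamma_i=\emptyset$, then the excepted arcs add at most $h$ to $\omega(E_p^+)$. In both cases $\tau_c(p)+\eta_c(p)\le2p-1$.

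Finally, let $u_i'\le p<\min Y_i$. Treating $u_i'$ moves weight at least $2h-h$ across $p$. So $\eta_c(p)\le\eta(p)-1$, while $\tau_c(p)\le\tau(p)$.
\end{proof}

In particular $\Phi\ge0$, and
\begin{equation}\label{eq:exact}
\Phi(p)=0\quad\text{implies}\quad\tau_c(p)=\tau(p)\ \text{ and }\ \eta_c(p)=\eta(p).
\end{equation}

\begin{claim}
The multigraph $F_c^+$ is connected.
\end{claim}
\begin{proof}
By Claim~\ref{cl:links}, links join $X_i$ and the front top vertices of $V_i$ into one path. They also join the vertices of $Y_i$, together with the bottom vertices of $V_i$ behind $Z_i$ when $i<m$. An anchor joins $X_i$ to $Y_i$ if these sets differ. So each hub lies in one component.

Let $i<m$. The remaining vertices of $V_i$ are loose. The bound ones are joined to $Z_i$ through their anchors. By Claims~\ref{cl:bound}(b) and~\ref{cl:home}(c), no two unbound loose vertices of $V_i$ are adjacent. So each of these is joined through its anchor to a vertex already considered. Thus $V_i$ lies in one component.

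No component is contained in $J$. Otherwise, let $v$ be its largest vertex. Then $\Phi(v)=0$, and the gap $v-1$ is not inner. So $\eta_c(v)=\eta(v)=\eta(v-1)+1>\eta_c(v-1)$, and some arc of $F_c$ enters $v$. Its tail lies in $J$, so it is larger than $v$ by (O2). This is a contradiction.

It remains to join $Z_i$ to $Z_{i+1}$ for $1\le i<m$. If $s_i=t_i$, then $F_c$ has an arc of $\Gamma_i$. Its head lies in $V_i$, and by Claim~\ref{cl:Gamma} its tail is joined to $X_{i+1}$ by links.

Now let $s_i\ne t_i$, and suppose that $Z_i$ and $Z_{i+1}$ lie in different components. Let $Q$ be the union of the components that meet $A_i$. Every edge or link leaving $A_i$ joins $V_i$ to $V_{i+1}$. So $Q=A_i$ if $i<m-1$, and $A_i\subseteq Q\subseteq A_i\cup J$ if $i=m-1$. The set $Q$ is a union of intervals, and $\Phi$ vanishes at the gaps bounding them. By \eqref{eq:exact}, the number of arcs of $F_c$ with tail in $Q$, minus the number with head in $Q$, equals
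\[\frac1H\sum_{v\in Q}\bigl(d^+(v)-d^-(v)\bigr)=2s_i-2t_i\ne0.\]
Here we used (O1) and the fact that $d^+=d^-$ on $J$. But no arc of $F_c$ enters or leaves $Q$, a contradiction.
\end{proof}

Thus $F_1,\ldots,F_h$ are edge-disjoint liftable subgraphs of $G$, and $G$ dominates $\pi$. By Theorem~\ref{thm:lift}, some realization of $\pi$ has $h$ edge-disjoint Hamilton cycles. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}
\bibitem{Baranyai} Zs.\ Baranyai, \emph{On the factorization of the complete uniform hypergraph}, Infinite and Finite Sets, Vol.\ I, North-Holland, 1975, 91--108.
\bibitem{Brualdi} R.\ A.\ Brualdi, \emph{Probl\`emes}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978.
\bibitem{Busch} A.\ H.\ Busch, M.\ J.\ Ferrara, S.\ G.\ Hartke, M.\ S.\ Jacobson, H.\ Kaul and D.\ B.\ West, \emph{Packing of graphic $n$-tuples}, J.\ Graph Theory \textbf{70} (2012), 29--39.
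\bibitem{Csaba} B.\ Csaba, D.\ K\"uhn, A.\ Lo, D.\ Osthus and A.\ Treglown, \emph{Proof of the $1$-factorization and Hamilton decomposition conjectures}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{244} (2016), no.\ 1154.
\bibitem{FKS} A.\ Ferber, M.\ Krivelevich and B.\ Sudakov, \emph{Counting and packing Hamilton cycles in dense graphs and oriented graphs}, J.\ Combin.\ Theory Ser.\ B \textbf{122} (2017), 196--220.
\bibitem{HP} F.\ Harary and U.\ N.\ Peled, \emph{Hamiltonian threshold graphs}, Discrete Appl.\ Math.\ \textbf{16} (1987), 11--15.
\bibitem{Hilton} A.\ J.\ W.\ Hilton, \emph{Hamiltonian decompositions of complete graphs}, J.\ Combin.\ Theory Ser.\ B \textbf{36} (1984), 125--134.
\bibitem{KLO} D.\ K\"uhn, J.\ Lapinskas and D.\ Osthus, \emph{Optimal packings of Hamilton cycles in graphs of high minimum degree}, Combin.\ Probab.\ Comput.\ \textbf{22} (2013), 394--416.
\bibitem{Kundu} S.\ Kundu, \emph{The $k$-factor conjecture is true}, Discrete Math.\ \textbf{6} (1973), 367--376.
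\bibitem{NW} C.\ St.\ J.\ A.\ Nash-Williams, \emph{Amalgamations of almost regular edge-colourings of simple graphs}, J.\ Combin.\ Theory Ser.\ B \textbf{43} (1987), 322--342.
\bibitem{Petersen} J.\ Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math.\ \textbf{15} (1891), 193--220.
\bibitem{RaoRao} A.\ R.\ Rao and S.\ B.\ Rao, \emph{On factorable degree sequences}, J.\ Combin.\ Theory Ser.\ B \textbf{13} (1972), 185--191.
\bibitem{Schrijver} A.\ Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{Seacrest} T.\ Seacrest, \emph{Multi-switch: a tool for finding potential edge-disjoint $1$-factors}, arXiv:1508.00079.
\bibitem{Shook} J.\ M.\ Shook, \emph{On a conjecture that strengthens Kundu's $k$-factor Theorem}, arXiv:2205.01645.
\end{thebibliography}

\end{document}
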